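\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{de}{Definition}
\theoremstyle{definition}
\newtheorem{rk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\ds}{\,\mathrm{d}s}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\px}{\partial_x}
\newcommand{\py}{\partial_y}
\newcommand{\pz}{\partial_z}

\title{A short proof for coagulation with mating}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Normand's theorem on coagulation with mating, a variant of Smoluchowski's equation where particles bind through male and female arms. The theorem gives existence and uniqueness of a solution up to a critical time, a formula for its generating function, the behaviour of its second moments, and the conservation of mass. We show that every solution is obtained from a single formal power series with nonnegative coefficients, by rescaling the variables and changing time. An algebraic identity for this series yields existence, the formula and the moments. Uniqueness comes from the monotonicity of its sum, and requires no assumption on the second moments of the solution.
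\end{abstract}

\section{Introduction}

In this note, we consider the model of coagulation with mating of Normand \cite{N}. A particle of type $(a,b,m)$ has $a$ male arms, $b$ female arms and mass $m$. A bond joins a male arm of one particle to a female arm of another, and consumes both. Thus the reaction
\[
\{(a,b,m),(a',b',m')\} \to (a+a'-1,b+b'-1,m+m')
\]
takes place at rate $ab'+a'b$. The concentrations obey an infinite system of differential equations of the kind introduced by Smoluchowski \cite{Smolu}. The model contains the two models of limited aggregation solved by Bertoin \cite{B}.

The main theorem of \cite{N} solves this system up to an explicit time $T_c$. Its proof applies the method of characteristics to a PDE for the generating function. The characteristic map is inverted by a contraction argument in a specially built norm, and then by the analytic implicit function theorem. A continuation argument and Bernstein's theorem show that the resulting function is a generating function. Finally, the PDE is equivalent to the system only as long as the second moments stay bounded, so these have to be controlled for an arbitrary solution.

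We do not know of another proof of this theorem, but several related equations have been solved since. Normand and Zambotti \cite{NZ} treat arms without gender, even after gelation, by a modified method of characteristics. Heydecker and Patterson \cite{HP} use random graphs to study rates which are bilinear in conserved quantities; in our setting, the numbers of arms are not conserved. Hoogendijk, Kryven and Schenone \cite{HKS} solve the multicomponent multiplicative equation with monodisperse initial data by means of branching processes.

We shall go in the direction opposite to \cite{N}: we start from a formal power series whose coefficients are nonnegative by construction, and only evaluate it afterwards. The inverse of the characteristic map is then given by a formula, and its analyticity is automatic. The same series describes \emph{every} solution of the system, which reduces uniqueness to two opposite inequalities on the number of arms. We need neither the special norm, nor the implicit function theorem, nor analytic continuation, nor a weak form of the equation, and second moments are only computed for the explicit solution.

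Several ingredients are borrowed, though we prove all of them. The PDE, the induction on the mass, the role of the spectral radius and the way of computing second moments come from \cite{N}. Integrating factors built from the unknown mass or number of arms are used in \cite{NZ}. Lemma \ref{lemid} is a version of Zhao's inversion formula for formal gradient maps \cite[Proposition 2.9 and Theorem 3.6]{Z}, which was devised for the Jacobian conjecture. Truncation as in Lemma \ref{lemarms} is a standard tool for coagulation equations (see e.g. \cite{Norris}), and the iteration in Proposition \ref{propinv} is familiar from branching processes \cite{Har}. What we add is the way these are combined, and in particular the uniqueness argument.

We first (Section 2) state the theorem and bound the number of arms from above. We then (Section 3) construct the series and deduce the theorem from it.

\section{Setting and results}

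\subsection{Notations}

We keep the notations of \cite{N}.
\begin{itemize}
\item The set of types is $S=\N\times\N\times\N^*$, where $\N=\{0,1,\dots\}$ and $\N^*=\{1,2,\dots\}$.
\item For $p=(a,b,m)$ and $p'=(a',b',m')$, we set $p.p'=ab'+a'b$ and $p\circ p'=(a+a'-1,b+b'-1,m+m')$.
\item We write $\la f,c\ra=\sum_{p\in S}f(p)c(p)$, and we view $a$, $b$ and $m$ as functions on $S$.
\item For concentrations $(c_t)$, the numbers of male and female arms are $A_t=\la a,c_t\ra$ and $B_t=\la b,c_t\ra$.
\end{itemize}
Smoluchowski's equation for this model is the system
\begin{equation}\label{syst}
\dt c_t(p)=\frac12\sum_{p'\circ p''=p}(p'.p'')\,c_t(p')c_t(p'')-(aB_t+bA_t)\,c_t(p),\qquad p=(a,b,m)\in S.
\end{equation}
The sum is finite, and it only involves masses smaller than $m$.

\begin{de}\label{defsol}
A solution on $[0,T)$ is a family of differentiable functions $t\mapsto c_t(p)$, $p\in S$, such that $\la a+b,|c_t|\ra<+\infty$ and \eqref{syst} holds for every $t\in[0,T)$, and such that at least one of the following is true:
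\begin{description}
\item[(a)] all the $c_t(p)$ are nonnegative;
\item[(b)] $A$ and $B$ are locally integrable on $[0,T)$.
\end{description}
\end{de}

\begin{rk}
\begin{itemize}
\item Condition (b) is tacit in \cite{N}: the proof of Lemma 1 there integrates the loss rate $aB_t+bA_t$ in time, in order to obtain (a). We will see that, for nonnegative initial data, (a) and (b) are equivalent. Signed families with non-integrable loss rates are outside the scope of both proofs.
\item In \cite{N}, a solution must also satisfy $\la a^2+b^2,|c_t|\ra<+\infty$ near $t=0$. Our solution has this property, but we prove uniqueness without it.
\end{itemize}
\end{rk}

\subsection{Main result}

Throughout, $c_0$ is nonnegative, with $\la 1,c_0\ra<+\infty$, $\la a,c_0\ra=\la b,c_0\ra=1$ and $\la a^2+b^2,c_0\ra<+\infty$. The mass $\la m,c_0\ra$ may be infinite.

\begin{de}
Set $\alpha=\la ab,c_0\ra$, $\beta=\la b^2-b,c_0\ra$, $\gamma=\la a^2-a,c_0\ra$ and $M=\alpha+\sqrt{\beta\gamma}$. The critical time is $T_c=1/(M-1)$ if $M>1$, and $T_c=+\infty$ otherwise.
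\end{de}

\noindent The generating function of $c_t$ is
\[
g_t(x,y,z)=\sum_{(a,b,m)\in S}c_t(a,b,m)\,x^ay^bz^m,
\]
and for $(x,y,z)\in[0,1]^3$ we let
\[
\phi_t(x,y,z)=\big((1+t)x-t\,\py g_0(x,y,z),\ (1+t)y-t\,\px g_0(x,y,z)\big).
\]
We shall prove the following statement, which is Theorem 1 of \cite{N}.

\begin{thm}\label{main}
\begin{description}
\item[(i)] The system \eqref{syst} has exactly one solution $(c_t)$ on $[0,T_c)$ starting from $c_0$. It is nonnegative, and any solution from $c_0$ on a shorter interval is a restriction of it.
\item[(ii)] For $t\in[0,T_c)$,
\begin{equation}\label{mom}
\la a^2+b^2,c_t\ra=\frac{2}{1+t}+\frac{\beta+\gamma}{(1+t-t\alpha)^2-t^2\beta\gamma}<+\infty.
\end{equation}
If $T_c$ is finite, this tends to $+\infty$ as $t\to T_c$.
\item[(iii)] For $t\in[0,T_c)$ and $z\in[0,1]$, the map $\phi_t(\cdot,\cdot,z)$ has a unique right inverse $h_t(\cdot,\cdot,z):[0,1]^2\to[0,1]^2$, which is analytic on $(0,1)^2$. For $t>0$, write $h_t=(h_t^{(1)},h_t^{(2)})$ and
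\[
\tilde h_t^{(1)}=\frac{1+t}{t}\,h_t^{(1)}-\frac xt,\qquad \tilde h_t^{(2)}=\frac{1+t}{t}\,h_t^{(2)}-\frac yt.
\]
Then, on $[0,1]^3$,
\begin{equation}\label{formula}
g_t(x,y,z)=\frac1{1+t}\left(\int_0^x\tilde h_t^{(2)}(s,y,z)\ds+\int_0^y\tilde h_t^{(1)}(0,s,z)\ds\right)+G_t(z),
\end{equation}
where $G_t(z)=\int_0^z(\pz g_0)\big(h_t(0,0,s),s\big)\ds$.
\item[(iv)] For $t\in[0,T_c)$, $\la m,c_t\ra=\la m,c_0\ra$.
\end{description}
\end{thm}

\begin{rk}
The blow-up in (ii) is stated in \cite{N} without the proviso $T_c<+\infty$, but the proviso is necessary. Indeed, the last denominator in \eqref{mom} is
\begin{equation}\label{Delta}
\Delta_t=\big(1+t(1-M)\big)\big(1+t(1-M+2\sqrt{\beta\gamma})\big).
\end{equation}
When $T_c=+\infty$, we have $\Delta_t\geq1$, and the second moments stay bounded.
\end{rk}

\subsection{Preliminary results}

We regard $g_t$ as a formal power series. Then \eqref{syst} is just the equation
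\begin{equation}\label{PDE}
\partial_t g_t=\px g_t\,\py g_t-B_t\,x\,\px g_t-A_t\,y\,\py g_t,
\end{equation}
read coefficient by coefficient, and no question of convergence arises. We will use two standard facts.
\begin{itemize}
\item A series with nonnegative coefficients has a value in $[0,+\infty]$ at every point with nonnegative coordinates, and this value is nondecreasing in each coordinate. By Tonelli's theorem, evaluation of such series respects sums, products and substitutions (with $0\cdot\infty=0$).
\item An everywhere differentiable function with an integrable derivative is absolutely continuous \cite[Theorem 7.21]{Rudin}. Hence, under (b), the coefficients $c_t(p)$ of a solution are locally absolutely continuous.
\end{itemize}
For locally integrable functions $A$ and $B$, let us set
\begin{equation}\label{clock}
\xi_t=\exp\left(-\int_0^tB_s\ds\right),\qquad \eta_t=\exp\left(-\int_0^tA_s\ds\right),\qquad \tau_t=\int_0^t\xi_s\eta_s\ds.
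\end{equation}
Each bond uses one arm of each gender, so one expects $\dot A=\dot B=-AB$, that is $A=\xi$ and $B=\eta$. One inequality always holds.

\begin{lem}\label{lemarms}
A nonnegative solution starting from $c_0$ satisfies {\rm(b)}, and $A_t\leq\xi_t$, $B_t\leq\eta_t$ for all $t$.
\end{lem}

\begin{proof}
For a series $f$ in $x,y,z$, let $[f]_N$ be the sum of its coefficients of total degree at most $N$. If $f$ and $k$ have nonnegative coefficients and $k$ has no constant term, then
\begin{equation}\label{trunc}
[kf]_N\leq k(1,1,1)\,[f]_{N-1},\qquad\text{while}\qquad [xf]_N=[yf]_N=[f]_{N-1}.
\end{equation}
Differentiating \eqref{PDE} in $x$ gives
\[
\partial_t\px g_t=(\py g_t-B_tx)\,\px^2g_t+(\px g_t-A_ty)\,\px\py g_t-B_t\,\px g_t.
\]
The series $\py g_t$ and $\px g_t$ are divisible by $z$, and their values at $(1,1,1)$ are $B_t$ and $A_t$. So \eqref{trunc} yields
\[
\dt[\px g_t]_N\leq-B_t\,[\px g_t]_N\leq0.
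\]
Thus $[\px g_t]_N\leq A_0=1$, and letting $N\to+\infty$ shows that $A$ is measurable and bounded by $1$. The same goes for $B$, whence (b). Now Gronwall's lemma gives $[\px g_t]_N\leq\xi_t$, so $A_t\leq\xi_t$. Symmetrically, $B_t\leq\eta_t$.
\end{proof}

\section{Proof of the theorem}

\subsection{Overview of the method}

The functions \eqref{clock} remove the last two terms of \eqref{PDE}. Every solution can therefore be written as $g_t=U(\tau_t,\xi_tx,\eta_ty,z)$, where $U$ is the formal solution of $\partial_\tau U=\px U\,\py U$ starting from $g_0$. The expected solution has $A_t=B_t=1/(1+t)$, which corresponds to the line $\xi=\eta=1-\tau$.

The main point is that $\px U=\py U=1$ on this line, for $z=1$ and before the critical time. This gives existence. It also gives uniqueness: by Lemma \ref{lemarms}, any solution has $\xi,\eta\geq1-\tau$, and since $U$ has nonnegative coefficients, this forces equality in Lemma \ref{lemarms}.

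\subsection{Study of the PDE}

Define $U=\sum_{k\geq0}\tau^kU_k(x,y,z)\in\R[[\tau,x,y,z]]$ by
\[
U_0=g_0,\qquad (k+1)\,U_{k+1}=\sum_{i+j=k}\px U_i\,\py U_j.
\]
In other words, if $P=\px U$ and $Q=\py U$, then
\begin{equation}\label{HJ}
\partial_\tau U=PQ,\qquad U|_{\tau=0}=g_0.
\end{equation}
By induction, $U_k$ has nonnegative coefficients and is divisible by $z^{k+1}$. In particular, the coefficient of $x^ay^bz^m$ in $U$ is a polynomial in $\tau$, so that we may replace $\tau$ by a real number.

\begin{prop}\label{propPDE}
Let $A$ and $B$ be arbitrary locally integrable functions on $[0,T)$, and define $\xi,\eta,\tau$ by \eqref{clock}. Then
\begin{equation}\label{rep}
g_t(x,y,z)=U(\tau_t,\xi_tx,\eta_ty,z)
\end{equation}
is the only generating series with locally absolutely continuous coefficients which starts from $g_0$ and satisfies \eqref{PDE} for almost every $t$.
\end{prop}

\begin{proof}
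For the series \eqref{rep}, we have $\px g_t=\xi_tP$ and $\py g_t=\eta_tQ$, where $P$ and $Q$ are taken at $(\tau_t,\xi_tx,\eta_ty,z)$. By \eqref{clock} and \eqref{HJ},
\[
\partial_tg_t=\xi_t\eta_t\,PQ-B_t\,\xi_t\,xP-A_t\,\eta_t\,yQ,
\]
which is \eqref{PDE}. Conversely, once the coefficients of mass smaller than $m$ are known, \eqref{syst} is a scalar linear equation for $c_t(a,b,m)$. Uniqueness follows by induction on $m$.
\end{proof}

\begin{lem}\label{lemid}
Let $X=x+\tau Q$ and $Y=y+\tau P$. For each variable $w\in\{x,y,z\}$, we have in $\R[[\tau,x,y,z]]$
\begin{equation}\label{id}
\partial_wU=(\partial_wg_0)(X,Y,z).
\end{equation}
\end{lem}

\begin{proof}
The substitution makes sense, as $X$ and $Y$ have no constant term. Consider the derivation $D=\partial_\tau-Q\,\px-P\,\py$. Differentiating \eqref{HJ} in $w$ gives $D(\partial_wU)=0$. In particular $DP=DQ=0$, and hence $DX=DY=Dz=0$. By the chain rule, the difference $F$ of the two sides of \eqref{id} satisfies $DF=0$. Moreover, $F$ vanishes at $\tau=0$. If $F$ had a lowest nonzero term $\tau^kF_k$, then $k\geq1$, and the coefficient of $\tau^{k-1}$ in $DF$ would be $kF_k\neq0$. So $F=0$.
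\end{proof}

\subsection{Inversion of the mapping}

The map $t\mapsto t/(1+t)$ is a bijection from $[0,T_c)$ to $[0,\tau_c)$, where $\tau_c=1/\max(M,1)$. Let $H(x,y,z)$ be the Jacobian matrix of $(\py g_0,\px g_0)$ with respect to $(x,y)$. It is continuous on $[0,1]^3$, and its entries lie between $0$ and those of
\[
H_1=H(1,1,1)=\begin{pmatrix}\alpha&\beta\\ \gamma&\alpha\end{pmatrix}.
\]
The eigenvalues of $H_1$ are $\alpha\pm\sqrt{\beta\gamma}$, so its spectral radius is $M$.

\begin{prop}\label{propinv}
Let $t\in[0,T_c)$ and $\tau=t/(1+t)$. For $(x,y,z)\in[0,1]^3$, define
\begin{equation}\label{defh}
h_t(x,y,z)=(X,Y)\big(\tau,(1-\tau)x,(1-\tau)y,z\big).
\end{equation}
\begin{description}
\item[(i)] The map $h_t$ is continuous from $[0,1]^3$ to $[0,1]^2$. For each $z$, $h_t(\cdot,\cdot,z)$ is analytic on $(0,1)^2$, and it is the only right inverse of $\phi_t(\cdot,\cdot,z)$ on $[0,1]^2$.
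\item[(ii)] We have $h_t(1,1,1)=(1,1)$, and at the point $(\tau,1-\tau,1-\tau,1)$,
\begin{equation}\label{line}
P=Q=1,\qquad \pz U=\la m,c_0\ra.
\end{equation}
\end{description}
\end{prop}

\begin{proof}
\begin{enumerate}
\item Let $P_n$ and $Q_n$ be the values at $(\tau,1-\tau,1-\tau,1)$ of the parts of $P$ and $Q$ of degree less than $n$ in $\tau$, so that $P_0=Q_0=0$. The terms of degree at most $n$ in $\tau$ on the right of \eqref{id} only involve these parts. As all coefficients are nonnegative,
\[
P_{n+1}\leq\px g_0\big(1-\tau+\tau Q_n,\ 1-\tau+\tau P_n,\ 1\big),
\]
and likewise for $Q_{n+1}$ with $\py g_0$. Since $\px g_0(1,1,1)=\py g_0(1,1,1)=1$, induction gives $P_n,Q_n\leq1$ for all $n$. So $P,Q\leq1$, and thus $X,Y\leq1$, at this point. The components of $h_t$ are therefore power series in $(x,y,z)$ whose coefficients are nonnegative, with sum at most $1$. This gives the range, the continuity and the analyticity of $h_t$.

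\item Evaluating \eqref{id}, we get
\[
h_t=(1-\tau)(x,y)+\tau\,(\py g_0,\px g_0)(h_t,z).
\]
After multiplication by $1+t$, this reads $\phi_t(h_t,z)=(x,y)$.

\item Assume that $\phi_t(u,z)=\phi_t(v,z)$ with $u,v\in[0,1]^2$, and let $d$ be the column vector with entries $|u_1-v_1|$ and $|u_2-v_2|$. The mean value theorem gives $d\leq\tau H_1d$ entrywise, hence $d\leq(\tau H_1)^nd$ for all $n$. But $\tau M<1$, so $d=0$. Thus $\phi_t(\cdot,\cdot,z)$ is one-to-one, which completes (i). Since $\phi_t(1,1,1)=(1,1)$, it also follows that $h_t(1,1,1)=(1,1)$. Then \eqref{id} gives $\partial_wU(\tau,1-\tau,1-\tau,1)=\partial_wg_0(1,1,1)$, which is \eqref{line}. \qedhere
\end{enumerate}
\end{proof}

\subsection{Existence and uniqueness of a solution}

We can now put these results together.

\begin{proof}[Proof of Theorem \ref{main}]
\begin{enumerate}
\item \emph{Existence and mass.} Apply Proposition \ref{propPDE} with $1/(1+t)$ in the place of both $A_t$ and $B_t$. Then $\tau_t=t/(1+t)$ and $\xi_t=\eta_t=1-\tau_t$, so we obtain
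\begin{equation}\label{sol}
g_t(x,y,z)=U\big(\tau,(1-\tau)x,(1-\tau)y,z\big),\qquad \tau=\frac t{1+t}.
\end{equation}
Its coefficients $c_t(p)$ are nonnegative and smooth in $t$, and they satisfy \eqref{syst} with $1/(1+t)$ in the place of $A_t$ and $B_t$. For $t<T_c$, \eqref{line} shows that
\[
\la a,c_t\ra=\la b,c_t\ra=1-\tau=\frac1{1+t},\qquad \la m,c_t\ra=\la m,c_0\ra.
\]
Hence $(c_t)$ is a solution on $[0,T_c)$, and (iv) holds.

\item \emph{Uniqueness.} Consider any solution from $c_0$ on $[0,T)$, with $T\leq T_c$. It satisfies (b), by assumption or by Lemma \ref{lemarms}. By Proposition \ref{propPDE}, it has the form \eqref{rep}. In particular it is nonnegative, so $A\leq\xi$ and $B\leq\eta$ by Lemma \ref{lemarms}. Therefore, almost everywhere,
\begin{equation}\label{ineq}
\dot\xi=-B\xi\geq-\xi\eta=-\dot\tau,\qquad \dot\eta=-A\eta\geq-\xi\eta=-\dot\tau,
\end{equation}
and so $\xi_t,\eta_t\geq1-\tau_t$. As long as $\tau_t<\tau_c$, monotonicity and \eqref{line} give
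\[
A_t=\xi_t\,P(\tau_t,\xi_t,\eta_t,1)\geq\xi_t\,P(\tau_t,1-\tau_t,1-\tau_t,1)=\xi_t,
\]
and similarly $B_t\geq\eta_t$. On this initial interval, equality thus holds in \eqref{ineq}. Hence $\xi=\eta=1-\tau$ and $\dot\tau=(1-\tau)^2$, that is $\tau_t=t/(1+t)$. By continuity, $\tau_t$ cannot reach $\tau_c$ before time $T_c$. So the solution is \eqref{sol} on the whole of $[0,T)$, and (i) is proved.

\item \emph{Generating function.} The claims on $h_t$ are in Proposition \ref{propinv}. Let $0<t<T_c$. Comparing \eqref{defh} with \eqref{sol}, we see that
\begin{equation}\label{hg}
h_t=\left(\frac x{1+t}+t\,\py g_t,\ \frac y{1+t}+t\,\px g_t\right).
\end{equation}
Together with \eqref{id} for $w=z$, this gives
\[
\px g_t=\frac{\tilde h_t^{(2)}}{1+t},\qquad \py g_t=\frac{\tilde h_t^{(1)}}{1+t},\qquad \pz g_t=(\pz g_0)(h_t,z).
\]
Since $g_t(0,0,0)=0$, integrating term by term along the path $(0,0,0)\to(0,0,z)\to(0,y,z)\to(x,y,z)$ yields \eqref{formula}. All its terms are finite, because $h_t\in[0,1]^2$ and so $G_t(z)\leq g_0(1,1,z)$. This proves (iii).

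\item \emph{Second moments.} Formula \eqref{mom} is clear for $t=0$, so let $0<t<T_c$ and $z=1$. Differentiating $\phi_t(h_t,1)=(x,y)$ on $(0,1)^2$, we find that the Jacobian matrix $J$ of $h_t(\cdot,\cdot,1)$ satisfies
\[
\big((1+t)I-tH(h_t,1)\big)J=I.
\]
As $(x,y)\to(1,1)$, we have $H(h_t,1)\to H_1$ by Proposition \ref{propinv}. The determinant of $(1+t)I-tH_1$ is $\Delta_t$, which is positive by \eqref{Delta}. Hence
\[
J\to\frac1{\Delta_t}\begin{pmatrix}1+t-t\alpha&t\beta\\ t\gamma&1+t-t\alpha\end{pmatrix}.
\]
By \eqref{hg}, the off-diagonal entries of $J$ are $t\,\py^2g_t$ and $t\,\px^2g_t$. Monotone convergence then gives $\la b^2-b,c_t\ra=\beta/\Delta_t$ and $\la a^2-a,c_t\ra=\gamma/\Delta_t$, and \eqref{mom} follows.

Finally, assume that $T_c<+\infty$. Then $\Delta_t\to0$ as $t\to T_c$. Moreover $\beta+\gamma>0$, for otherwise $a,b\leq1$ on the support of $c_0$, and we would have $M=\alpha\leq\la a,c_0\ra=1$. So \eqref{mom} tends to $+\infty$, which proves (ii). \qedhere
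\end{enumerate}
\end{proof}

\end{document}
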